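\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Complexity of Connectivity and Unreliability in Hedgegraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
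We determine how the span of a hedgegraph governs the complexity of two problems: finding a minimum hedge cut, and approximating the probability that independent hedge failures disconnect the hedgegraph. When the span is polylogarithmic in the input length, the first problem has a randomized polynomial-time exact algorithm and the second has a fully polynomial randomized approximation scheme. Polynomial time was previously known for constant span in the first problem and for span one in the second. Under the randomized Exponential Time Hypothesis, polylogarithmic span is the threshold for both. More generally, for input length $\ell$ and span $s$, we solve both problems in time $\ell^{O(\chi)}$, where $\chi$ has order $1+\log(2s)/\log(2\log\ell/\log(2s))$. Under the same hypothesis, this exponent is optimal up to a constant factor throughout the range of $s$. In particular, unreliability has a quasi-polynomial approximation scheme on all hedgegraphs, and both problems are fixed-parameter tractable in the span. Unconditionally, the largest possible number of minimum cut-sets is $\ell^{\Theta(\chi)}$. The algorithms allow arbitrary rational weights and failure probabilities, and they extend to separation into $k$ components.
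\end{abstract}

\section{Introduction}\label{sec:introduction}
\subsection{Background and related work}\label{subsec:background}

Links of a network that depend on a common resource fail together. A \emph{hedgegraph} records this dependence by collecting such links into one \emph{hedge}~\cite{CDPRV,GKP}. There are two basic ways to measure its robustness. \emph{Hedge connectivity} is the least number of hedge failures that disconnect it. \emph{Unreliability} is the probability that it becomes disconnected when hedges fail independently. The \emph{span} of a hedge is the number of nontrivial connected components formed by its links, and the span of a hedgegraph is the largest span of a hedge. Hypergraphs have span one.

Consider a hedgegraph with $n$ vertices, $m$ hedges, span $s$, and connectivity $\lambda$. Ghaffari, Karger, and Panigrahi~\cite{GKP} computed $\lambda$ in randomized quasi-polynomial time, using $n^{O(\log\lambda)}$ trials. Chandrasekaran, Xu, and Yu~\cite{CXY} obtained randomized polynomial time for constant span, also for $k$-cuts with $k$ fixed. The exponent in their running time is linear in $s$. This remains so in the faster algorithm of Fox, Panigrahi, and Zhang~\cite{FPZ} and in the recent polymatroidal treatment of Chandrasekaran, Chekuri, and Zhu~\cite{CCZ}. Fomin et al.~\cite{FGKLS} proved fixed-parameter tractability in $\lambda$. For unrestricted span, Jaffke et al.~\cite{JLMPS} excluded time $(nm)^{o(\log n/(\log\log n)^2)}$ under the Exponential Time Hypothesis (ETH). These results leave open how large the span can be before polynomial time is lost. A related measure, weak partition connectivity, was defined for hedgegraphs by Chandrasekaran et al.~\cite{CCWZ}. Wang and Wang~\cite{WW} showed that computing it is NP-hard already at span two.

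For the unreliability of graphs, Karger~\cite{Karger} gave a fully polynomial randomized approximation scheme (FPRAS). Cen, Li, and Panigrahi~\cite{CLP25} reached almost-linear time and raised the problem of allowing dependence between edge failures. For hypergraphs, they gave a quasi-polynomial scheme~\cite{CLP24}, and Zheng~\cite{Zheng} recently obtained an FPRAS. For hedgegraphs, sampling theorems give conditions under which disconnection is unlikely~\cite{GKP,CCWZ}. Simulation methods have also been developed for related models of dependent failure~\cite{BLST}. We know of no earlier polynomial or quasi-polynomial approximation scheme that covers all hedgegraphs of span two.

\subsection{Main results}\label{subsec:main-results}

A \emph{$k$-cut-set} is a set of hedges whose deletion leaves at least $k$ connected components. When each hedge $e$ fails independently with probability $p_e$, we write $U_k(G)$ for the probability that the failed hedges form a $k$-cut-set. The case $k=2$ gives connectivity and unreliability. For input length $\ell$ and a span bound $1\le s\le\ell/2$, define
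\begin{equation}\label{eq:chi}
L=\lceil\log\ell\rceil,\qquad \sigma=\lceil\log(2s)\rceil,\qquad
\chi=\chi(\ell,s)=1+\frac{\sigma}{\log(2L/\sigma)}.
\end{equation}
Here $\log$ has base two. Since $1\le\sigma\le L$, the denominator is at least one.

\begin{theorem}\label{thm:upper}
Let $G$ be a hedgegraph of span at most $s$, given by an input of length $\ell$, and let $2\le k\le|V(G)|$. There are randomized algorithms for the following tasks, each succeeding with probability at least $2/3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For positive rational hedge weights, list all minimum-weight $k$-cut-sets in time $\ell^{O(k\chi)}$.
\item For rational failure probabilities and $0<\varepsilon<1$, estimate $U_k(G)$ with relative error at most $\varepsilon$ in time $\ell^{O(k\chi)}\poly(1/\varepsilon)$.
\end{enumerate}
\end{theorem}

The case $s=1$, $k=2$ of part~(b) is Zheng's theorem~\cite{Zheng}. Since $\chi\le1+\sigma$, the exponent grows at most logarithmically with the span. In particular, part~(b) is a quasi-polynomial scheme on all hedgegraphs when $k$ is fixed. For fixed $K\ge1$ and $0<\gamma<1$, we have
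\[
\chi=\begin{cases}
K+1+o(1)&\text{if }s=(\log\ell)^K,\\
\Theta\bigl((\log\ell)^\gamma/\log\log\ell\bigr)&\text{if }s=2^{(\log\ell)^\gamma},\\
\Theta(\log\ell)&\text{if }s=\ell^\gamma.
\end{cases}
\]

The exponent has the right order in all these regimes. \emph{Randomized ETH} (see~\cite{IP} for the deterministic form) asserts that, for some $\eta>0$, no bounded-error algorithm decides 3-SAT on $N$ variables in time $2^{\eta N}$ times a polynomial in the formula length. Call a positive integer function $s(\ell)$ \emph{admissible} if it is computable in time $O(\ell)$ and satisfies $s(\ell)\le\ell/2$ and $s(2\ell)\le s(\ell)^2$ for all large $\ell$.

\begin{theorem}\label{thm:lower}
Under randomized ETH, there are constants $c_0,\chi_0>0$ with the following property. Let $s$ be admissible, with $\chi(\ell,s(\ell))\ge\chi_0$ for all large $\ell$. On unweighted hedgegraphs of input length $\ell$ and span at most $s(\ell)$, no bounded-error algorithm with running time $O(\ell^{c_0\chi(\ell,s(\ell))})$ computes hedge connectivity. No such algorithm approximates $U_2$ within a factor of two, even when every $p_e$ equals $1/2$.
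\end{theorem}

Adding $k-2$ isolated vertices extends this bound to every fixed $k$. The two theorems locate the boundary of polynomial time.

\begin{corollary}[The span threshold]\label{cor:threshold}
The following statements hold for randomized algorithms, both for exact hedge connectivity and for approximate unreliability.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Span $(\log\ell)^{O(1)}$ permits polynomial time, and an FPRAS in the case of unreliability. Under randomized ETH, no admissible span bound $(\log\ell)^{\omega(1)}$ does.
\item For every fixed $0<\gamma\le1$ and fixed accuracy, time $2^{O_\gamma(s^\gamma)}\ell^{O(1/\gamma)}$ suffices. Under randomized ETH, time $2^{s^{o(1)}}\ell^{O(1)}$ does not.
\end{enumerate}
\end{corollary}

Both algorithms use random contraction~\cite{KS}, with the probability of each hedge scaled by a coefficient. In~\cite{CXY}, this coefficient is the probability that the hedge misses a few random vertices. It vanishes for a hedge that touches every vertex, and such hedges are handled separately by branching~\cite{GKP,CXY}. We also compare the hedge with cuts around random small \emph{sets} of vertices. A hedge whose contraction shrinks the vertex set only moderately has a small component, so it avoids such a cut with useful probability. A hedge without a small component shrinks the vertex set greatly, which can happen only a few times. Balancing these two cases gives $\chi$. The same coefficients define an importance-sampling estimator for unreliability that is never much larger than its mean.

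\subsection{Organization}\label{subsec:organization}

The contraction coefficients and their two properties are established in Section~\ref{sec:definitions}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:hardness}. Section~\ref{sec:exact} contains the exact algorithm and the count of minimum cut-sets. Section~\ref{sec:approximation} treats unreliability and derives Corollary~\ref{cor:threshold}. Open problems are collected in Section~\ref{sec:conclusion}.

\section{Definitions and the contraction coefficients}\label{sec:definitions}

We attach a coefficient to every possible contraction. The coefficients are small enough on average to respect the minimum cut value, and their product along any sequence of contractions is not too small after truncation.

\subsection{Definitions and input conventions}\label{subsec:definitions}

We use the model of~\cite{CCWZ,WW}. A hedgegraph $G=(V,\cE)$ has $n\ge2$ vertices and $m$ hedges. A hedge is a family of pairwise disjoint nonempty subsets of $V$, called its hyperedges. Its span is the number of its hyperedges with at least two vertices. Hedges may be repeated. Replacing each hyperedge by a tree gives the equivalent description as an edge-colored multigraph.

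Let $\pi_e$ be the partition of $V$ consisting of the hyperedges of $e$ and the remaining singletons. We write $\vee$ for the join of partitions, that is, their finest common coarsening. The components formed by a set $A$ of hedges are the blocks of $\bigvee_{e\in A}\pi_e$, where the empty join is the partition into singletons. For nonnegative weights $w$, let $\lambda_k(w)$ be the least weight of a $k$-cut-set. Hedge connectivity $\lambda(G)$ is the value of $\lambda_2$ for unit weights.

For a partition $\cP$ of $V$, put $\kappa_e(\cP)=|\cP\vee\pi_e|$. The hedge $e$ \emph{crosses} $\cP$ if $\kappa_e(\cP)<|\cP|$, and \emph{avoids} $\cP$ otherwise. Let $\cE(\cP)$ be the set of crossing hedges. If $|\cP|\ge k$, then $\cE(\cP)$ is a $k$-cut-set. If $\cP$ refines $\cQ$, then $\cE(\cQ)\subseteq\cE(\cP)$. A \emph{cut} is a partition with two blocks.

A \emph{quotient component} of $e$ at $\cP$ is a block of $\cP\vee\pi_e$, regarded as a set of blocks of $\cP$. Its size is the number of those blocks. Let $c_e(\cP)$ count the quotient components of size at least two. Each of them contains a hyperedge of $e$ with at least two vertices, and each lowers the number of blocks by at least one. Thus, when the span is at most $s$,
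\begin{equation}\label{eq:nontrivial}
c_e(\cP)\le s,\qquad c_e(\cP)\le|\cP|-\kappa_e(\cP).
\end{equation}

The input lists the vertices, the hyperedges of each hedge, and a weight or failure probability for each hedge as a fraction in binary. Padding is allowed. Hence $n,m\le\ell$, and the product of all denominators is at most $2^\ell$. The span is at most $n/2$, so we may take $1\le s\le\ell/2$. Both problems are trivial for $m=0$, and we assume $m\ge1$.

Our algorithms use random choices with rational probabilities, and we prove success probability at least $3/4$ in that model. A rational coin can be simulated with $j$ fair bits up to error $2^{-j}$. Taking $j$ logarithmic in the running time gives success probability $2/3$ with fair bits.

\subsection{The coefficients and the averaging inequality}\label{subsec:coefficients}

Fix $k\ge2$. Let $\cP$ have $q\ge k$ blocks, let $e\in\cE(\cP)$, and write $\kappa=\kappa_e(\cP)$. If $\kappa<k$, set $\theta(\cP,e)=0$. Otherwise let $n_1\le\dots\le n_\kappa$ be the sizes of the quotient components, let $z$ be the number of components of size one, and set
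\begin{equation}\label{eq:theta}
\theta(\cP,e)=\frac{q}{q+1}\cdot\frac{\binom{z}{k-1}}{\binom{q}{k-1}}
+\frac1{q+1}\cdot(2q)^{-(n_1+\dots+n_{k-1})}.
\end{equation}
In this case $0<\theta(\cP,e)\le1$. The coefficient is rational and is computable in polynomial time. The binomial ratio is the coefficient used in~\cite{CXY}. The second term accounts for small components of size greater than one.

\begin{lemma}[Averaging inequality]\label{lem:averaging}
For all nonnegative weights $w$ and every partition $\cP$ with at least $k$ blocks,
\[
\sum_{e\in\cE(\cP)}w_e\bigl(1-\theta(\cP,e)\bigr)\ge\lambda_k(w).
\]
\end{lemma}
\begin{proof}
Call a tuple $(S_1,\ldots,S_{k-1})$ \emph{proper} if its entries are pairwise disjoint nonempty sets of blocks of $\cP$ and some block belongs to none of them. Together with the remaining blocks, a proper tuple defines a coarsening $\cQ$ of $\cP$ with exactly $k$ blocks.

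We define two distributions on proper tuples. The first chooses $k-1$ distinct blocks uniformly and makes each of them an entry. The second gives each proper tuple probability at least $(2q)^{-\sum_i|S_i|}$. Such a distribution exists because the sum of these numbers over all tuples of nonempty sets is
\[
\left(\Bigl(1+\frac1{2q}\Bigr)^q-1\right)^{k-1}\le\bigl(\exp(1/2)-1\bigr)^{k-1}<1.
\]
Draw from the first distribution with probability $q/(q+1)$, and from the second otherwise.

A hedge $e\in\cE(\cP)$ avoids $\cQ$ whenever every $S_i$ is one of its quotient components. Under the first distribution, this has probability $\binom z{k-1}/\binom q{k-1}$. If $\kappa\ge k$, the $k-1$ smallest components form a proper tuple, so under the second distribution it has probability at least $(2q)^{-(n_1+\dots+n_{k-1})}$. Hence $e$ crosses $\cQ$ with probability at most $1-\theta(\cP,e)$. This bound is trivial if $\kappa<k$.

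For every outcome, $\cE(\cQ)$ is a $k$-cut-set contained in $\cE(\cP)$. Its expected weight is therefore at least $\lambda_k(w)$ and at most the sum in the statement.
\end{proof}

For comparison, take $k=2$ and unit weights, and replace $\theta$ by $(\kappa-1)/(q-1)$. The sum in Lemma~\ref{lem:averaging} then becomes the score whose minimum is fractional weak partition connectivity~\cite{CCWZ,WW}. Those coefficients telescope along successive contractions, but the score can be close to $\lambda(G)/2$. Our algorithms need the full value $\lambda(G)$. The next lemma bounds the price of retaining it.

\subsection{The chain bound}\label{subsec:chain}

A \emph{chain} is a sequence $\cP_0,e_1,\cP_1,\ldots,e_h,\cP_h$ with
\[
e_i\in\cE(\cP_{i-1}),\qquad \cP_i=\cP_{i-1}\vee\pi_{e_i},\qquad |\cP_h|\ge k.
\]
Define the cost of a step by
\begin{equation}\label{eq:cost}
\cost(\cP,e)=\min\bigl\{\ell^2,\ 1/\theta(\cP,e)\bigr\}.
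\end{equation}
The cost of a chain is the product of the costs of its steps, and is one if $h=0$. Put
\[
\Phi=2^{13kL\lceil\chi\rceil}=\ell^{O(k\chi)}.
\]

\begin{lemma}[Chain bound]\label{lem:chain}
If $G$ has at most $\ell$ vertices and span at most $s$, every chain has cost at most $\Phi$.
\end{lemma}
\begin{proof}
For a step $(\cP,e)$, write
\[
q=|\cP|,\qquad\kappa=\kappa_e(\cP),\qquad c=c_e(\cP),\qquad z=\kappa-c,\qquad\rho=q/\kappa>1.
\]
By~\eqref{eq:nontrivial}, $\rho\ge1+c/\kappa$. The product of the ratios $\rho$ over the whole chain is at most $n\le2^L$. We divide the steps into three types and bound the logarithm of the cost of each type.

\emph{Steps with $\kappa<4k$.} The values of $\kappa$ decrease strictly and are at least $k$. There are at most $3k$ such steps, and they contribute at most $3k\log(\ell^2)\le6kL$.

\emph{Steps with $\kappa\ge4k$ and $c\le\kappa/2$.} Here $z\ge2k$, so for $0\le i\le k-2$,
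\[
\frac{q-i}{z-i}=1+\frac{q-z}{z-i}\le1+\frac{2(q-z)}z\le\Bigl(\frac qz\Bigr)^2.
\]
With $y=c/\kappa\le1/2$, we also have
\[
\frac qz=\frac{\rho}{1-y}\le\rho(1+2y)\le\rho(1+y)^2\le\rho^3,
\qquad
\frac{q+1}q\le\frac q{q-1}\le\rho.
\]
The first term of~\eqref{eq:theta} gives $1/\theta\le\rho^{6(k-1)+1}\le\rho^{6k}$. These steps together contribute at most $6kL$.

\emph{Steps with $\kappa\ge4k$ and $c>\kappa/2$.} Here $\rho>3/2$ and $\kappa<2s\le2^\sigma$. The first step of this type contributes at most $2L$. After it, fewer than $2^\sigma$ blocks remain. Thus all later steps of this type have $2q\le2^{2\sigma}$, and the sum of their values $\log\rho$ is at most $\sigma$.

The quotient components have average size $\rho$, so $n_1+\dots+n_{k-1}\le(k-1)\rho$. For a later step, the second term of~\eqref{eq:theta} therefore gives
\[
1/\theta\le(q+1)(2q)^{(k-1)\rho}\le(2q)^{k\rho}\le2^{2k\sigma\rho}.
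\]
Put $X=2L/\sigma\ge2$. Since $\ell^2\le2^{\sigma X}$, the step contributes at most $2k\sigma\min\{X,\rho\}$. We claim that
\begin{equation}\label{eq:concavity}
\min\{X,\rho\}\le\frac{2X}{\log X}\log\rho\qquad(\rho\ge3/2).
\end{equation}
This is immediate for $\rho\ge X$. On $[3/2,X]$, the left side is linear in $\rho$ and the right side is concave, so it remains to check $\rho=3/2$. That case follows from $X/\log X>3/2$ and $2\log(3/2)>1$. By~\eqref{eq:concavity}, the later steps together contribute at most
\[
2k\sigma\cdot\frac{2X}{\log X}\cdot\sigma=\frac{8kL\sigma}{\log X}=8kL(\chi-1).
\]

The sum over all three types is at most $12kL+2L+8kL(\chi-1)\le13kL\chi$.
\end{proof}

\section{Hardness throughout the range of spans}\label{sec:hardness}

We encode a 3-CNF formula with $\Omega(\chi L)$ variables in a hedgegraph of input length $\ell$ and span at most $s$.

\subsection{The reduction construction}\label{subsec:construction}

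The selector hedges below adapt the padding edges of Jaffke et al.~\cite{JLMPS}, in which two different families of translated stars connect all vertices. Their construction has a separate offset coordinate for each group of selectors. We use one offset coordinate for all groups and choose the size of the stars according to the span. Clauses are tested by additional hedges of low multiplicity, in the manner of the base and reward rows of~\cite{WW}.

Let $a,b,d$ be positive integers and put $B=2^b$. Start with the set of points
\[
\Omega=\mathbb Z\times\{0,1,\ldots,d\}^a.
\]
Identify into one vertex $\bot$ all points $(t,x)$ with $t\notin[0,aB-1]$ and all points $(t,\mathbf0)$ with $t\ne0$. Every other point is a vertex of its own. The resulting vertex set $V$ has size $n\le aB(d+1)^a$. Let $\mathbf u_j$ be the $j$th unit vector of length $a$, and write $[a]=\{1,\ldots,a\}$.

Let $j\in[a]$ and $\alpha=(\alpha_1,\ldots,\alpha_d)\in\{0,\ldots,B-1\}^d$, and put $\alpha_0=0$. The sets
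\begin{equation}\label{eq:stars}
\bigl\{(t+\alpha_i,\ x+i\mathbf u_j):0\le i\le d\bigr\}\qquad(t\in\mathbb Z,\ x_j=0)
\end{equation}
partition $\Omega$. Take their images in $V$ and merge the images that contain $\bot$. The resulting hedge is the \emph{selector} $h_{j,\alpha}$ of \emph{group} $j$. Only $-B<t<aB$ can give an image other than $\{\bot\}$.

\begin{lemma}\label{lem:selectors}
The selectors have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha\ne\beta$, then $h_{j,\alpha}$ and $h_{j,\beta}$ together connect $V$.
\item For any $\boldsymbol\alpha=(\alpha^1,\ldots,\alpha^a)$, the selectors $h_{1,\alpha^1},\ldots,h_{a,\alpha^a}$ form exactly two components. The component not containing $\bot$ is
\[
S_{\boldsymbol\alpha}=\Bigl\{\Bigl(\sum_{j=1}^a\alpha^j_{x_j},\ x\Bigr):x\in\{0,\ldots,d\}^a\Bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $i$ with $\alpha_i\ne\beta_i$. Every point is joined to a point $(t,x)$ with $x_j=0$. The first selector joins $(t,x)$ to $(t+\alpha_i,x+i\mathbf u_j)$, and the second joins this point to $(t+\alpha_i-\beta_i,x)$. Repeating these two moves eventually takes the first coordinate outside $[0,aB-1]$. Hence every vertex is connected to $\bot$.

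For (ii), define the \emph{level} of $(t,x)$ to be $t-\sum_j\alpha^j_{x_j}$. The level is constant on every set~\eqref{eq:stars} of the chosen selectors. Setting the coordinates of $x$ to zero one at a time connects a point of level $v$ to $(v,\mathbf0)$. Thus all points of nonzero level are connected to $\bot$, and the points of level zero are connected to one another.

The points of level zero form $S_{\boldsymbol\alpha}$. Their first coordinates lie in $[0,a(B-1)]$, and the only one with $x=\mathbf0$ is $(0,\mathbf0)$. None of them is identified with $\bot$. Consequently, no chosen hyperedge meets both $S_{\boldsymbol\alpha}$ and its complement.
\end{proof}

Let $\varphi$ be a 3-CNF formula with at most $abd$ variables and $M$ distinct clauses. Let $\sat(\varphi)$ be the largest number of simultaneously satisfiable clauses. Add unused variables if necessary, and divide the variables into \emph{cells} $(j,i)\in[a]\times[d]$ of $b$ variables each. An assignment to a cell is an integer in $\{0,\ldots,B-1\}$. A tuple $\boldsymbol\alpha$ is then a truth assignment that gives cell $(j,i)$ the value $\alpha^j_i$.

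For each clause, let $I$ be the set of at most three cells containing its variables. For every assignment $\tau:I\to\{0,\ldots,B-1\}$ that satisfies the clause, create a \emph{clause hedge} with the single hyperedge
\begin{equation}\label{eq:clause}
\{(0,\mathbf0)\}\cup\bigl\{(\tau(j,i),\ i\mathbf u_j):(j,i)\in I\bigr\}.
\end{equation}
There are at most $MB^3$ clause hedges. Let $G_\varphi$ consist of these hedges and $W=MB^3+1$ copies of every selector. Its number of hedges satisfies $m\le W(aB^d+1)$.

\begin{proposition}\label{prop:value}
The construction gives $\lambda(G_\varphi)=m-aW-\sat(\varphi)$.
\end{proposition}
\begin{proof}
We maximize the number of hedges that avoid a cut. By Lemma~\ref{lem:selectors}(i), at most one selector from each group avoids a given cut, apart from copies. If some group has no such selector, at most $(a-1)W+MB^3<aW$ hedges avoid the cut. Otherwise, Lemma~\ref{lem:selectors}(ii) shows that the cut is $\{S_{\boldsymbol\alpha},V\setminus S_{\boldsymbol\alpha}\}$ for some $\boldsymbol\alpha$.

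Every cut of this form is avoided by exactly $aW$ selector copies. Since $(0,\mathbf0)\in S_{\boldsymbol\alpha}$, the hedge~\eqref{eq:clause} avoids it precisely when $\tau(j,i)=\alpha^j_i$ for all $(j,i)\in I$. A clause thus supplies one avoiding hedge if $\boldsymbol\alpha$ satisfies it, and none otherwise. The maximum is $aW+\sat(\varphi)$.
\end{proof}

To pass to unreliability, let $G'_\varphi$ contain $n+3$ copies of every hedge of $G_\varphi$, each failing with probability $1/2$. Write $\lambda=\lambda(G_\varphi)$. One minimum cut and a union bound over all cuts give, respectively,
\begin{equation}\label{eq:gap}
2^{-(n+3)\lambda}\le U_2(G'_\varphi)\le2^{n-1}\,2^{-(n+3)\lambda}.
\end{equation}
A factor-two estimate lies between $2^{-1-(n+3)\lambda}$ and $2^{n-(n+3)\lambda}$. These intervals are disjoint for distinct integers $\lambda$, so the estimate determines $\lambda(G_\varphi)$.

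\subsection{Proof of the lower bound}\label{subsec:lower-proof}

For given $\ell$ and $s$, choose
\begin{equation}\label{eq:parameters}
a=\left\lfloor\frac{\chi-1}{100}\right\rfloor,\qquad
b=\left\lfloor\frac{\sigma}{100}\right\rfloor,\qquad
d=\left\lfloor\frac L\sigma\right\rfloor.
\end{equation}

\begin{lemma}\label{lem:parameters}
Suppose that $\chi\ge101$ and that $\ell$ exceeds a suitable absolute constant. Then $abd\ge10^{-5}\chi L$. For every formula $\varphi$ with at most $abd$ variables, $G_\varphi$ and $G'_\varphi$ have span at most $s$ and input length at most $\ell$. They can be constructed in time $\ell^{O(1)}$.
\end{lemma}
\begin{proof}
We have $\sigma\ge\chi-1\ge100$, so each number rounded in~\eqref{eq:parameters} is at least one. Rounding loses a factor of at most two, and hence
\[
abd\ge\frac{\chi-1}{200}\cdot\frac\sigma{200}\cdot\frac L{2\sigma}
=\frac{(\chi-1)L}{80000}\ge10^{-5}\chi L.
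\]
Since $d+1\le2L/\sigma$, we have $(d+1)^a\le2^{\sigma/100}$. Both $a$ and $B$ are also at most $2^{\sigma/100}$. Thus $n\le2^{3\sigma/100}\le2^{\sigma-2}\le s$, which bounds the span.

Next, $abd\le L^2$ gives $M\le(2L^2)^3$. Together with $B^3\le2^{3L/100}$ and $B^d\le2^{L/100}$, this gives $m\le L^{O(1)}2^{4L/100}$. The larger instance $G'_\varphi$ has $(n+3)m$ hedges, each listing at most $n$ vertices. Its length is at most $L^{O(1)}2^{L/10}$, which is at most $\ell$ for large $\ell$. The hedges can be generated directly from~\eqref{eq:stars} and~\eqref{eq:clause} in time $\ell^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta$ be the constant in randomized ETH. Put $c_0=10^{-6}\eta$, and let $\chi_0\ge101$ be a constant to be chosen. For an integer $L$, let $\sigma_L$, $\chi_L$, and $N_L$ be the values of $\sigma$, $\chi$, and $abd$ for length $2^L$ and span $s(2^L)$. Fix $L_0$ such that the admissibility inequalities, the bound $\chi_L\ge\chi_0$, and Lemma~\ref{lem:parameters} apply for all $L\ge L_0$.

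For these $L$, admissibility gives $\sigma_{L+1}\le2\sigma_L$. Therefore
\[
\log\frac{2(L+1)}{\sigma_{L+1}}\ge\max\Bigl\{1,\ \log\frac{2L}{\sigma_L}-1\Bigr\}\ge\frac12\log\frac{2L}{\sigma_L},
\]
and $\chi_{L+1}\le4\chi_L$.

Let $\varphi$ have $N>N_{L_0}$ variables, and remove repeated clauses. Choose the least $L>L_0$ with $N_L\ge N$. It exists by Lemma~\ref{lem:parameters}, and
\[
\chi_LL\le8\chi_{L-1}(L-1)\le8\cdot10^5N_{L-1}<8\cdot10^5N.
\]
Build $G_\varphi$ or $G'_\varphi$ and pad it to length $2^L$. Finding $L$ and building the instance take time $2^{O(L)}=2^{O(N/\chi_0)}$, with an absolute constant in the exponent. Choose $\chi_0$ so that this is $O(2^{\eta N})$.

An algorithm as in the theorem would run on this instance in time $O(2^{c_0\chi_LL})=O(2^{\eta N})$. By Proposition~\ref{prop:value} and~\eqref{eq:gap}, its answer determines $\sat(\varphi)$. This contradicts randomized ETH.
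\end{proof}

\section{Exact computation of minimum cuts}\label{sec:exact}

We now turn the two lemmas of Section~\ref{sec:definitions} into an exact algorithm. All weights in this section are positive.

\subsection{The contraction algorithm}\label{subsec:contraction}

Algorithm~\ref{alg:contraction} usually chooses a hedge with probability proportional to $w_e\theta(\cP,e)$. An occasional uniform choice handles the hedges with very small coefficients. It takes the place of the branching on large hedges in~\cite{GKP,CXY}. A run takes polynomial time and records at most $n$ sets, all of which are $k$-cut-sets.

\begin{algorithm}[!htb]
\caption{One run of random contraction}\label{alg:contraction}
\small
\begin{algorithmic}[1]
\Require A hedgegraph with positive weights $w$, and $2\le k\le n$
\Ensure A list of $k$-cut-sets
\State $\cP\gets$ the partition of $V$ into singletons
\While{$|\cP|\ge k$}
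    \State Record $\cE(\cP)$, and stop if this set is empty
    \State $D\gets\sum_{e\in\cE(\cP)}w_e\theta(\cP,e)$
    \If{$D=0$, or a coin with heads probability $1/n$ shows heads}
        \State Choose $e\in\cE(\cP)$ uniformly
    \Else
        \State Choose $e\in\cE(\cP)$ with probability $w_e\theta(\cP,e)/D$
    \EndIf
    \State $\cP\gets\cP\vee\pi_e$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:success}
Every minimum-weight $k$-cut-set $C$ is recorded with probability at least $1/(4\Phi)$.
\end{lemma}
\begin{proof}
Let $\cP^*$ be the component partition of $\cE\setminus C$. The set $\cE(\cP^*)$ is a $k$-cut-set contained in $C$. Since weights are positive, it equals $C$.

For $|\cP|\ge k$, let $g(\cP)\ge1$ be the largest cost of a chain starting at $\cP$. Put $\beta=1-1/n$. We prove by induction on $|\cP|$ that, if $\cP$ refines $\cP^*$, a run started at $\cP$ records $C$ with probability at least $\beta^{|\cP|}/g(\cP)$.

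We have $C\subseteq\cE(\cP)$. Put $F=\cE(\cP)\setminus C$. If $F$ is empty, as it is for $\cP=\cP^*$, then $C$ is recorded at once. Suppose that $F$ is nonempty. For $e\in F$, the partition $\cP\vee\pi_e$ still refines $\cP^*$. Hence $\theta(\cP,e)>0$, so $D>0$, and
\[
g(\cP)\ge\cost(\cP,e)\,g(\cP\vee\pi_e).
\]
By induction, the probability of recording $C$ after choosing $e$ is at least
\begin{equation}\label{eq:after}
\beta^{|\cP|-1}\,\frac{\cost(\cP,e)}{g(\cP)}.
\end{equation}

If some $e\in F$ has cost $\ell^2$, it is chosen with probability at least $1/(nm)\ge\ell^{-2}$, and~\eqref{eq:after} proves the claim. Otherwise, every $e\in F$ has cost $1/\theta(\cP,e)$. The probability of recording $C$ is then at least
\[
\sum_{e\in F}\frac{\beta\,w_e\theta(\cP,e)}{D}\cdot\frac{\beta^{|\cP|-1}}{\theta(\cP,e)\,g(\cP)}
=\frac{w(F)}{D}\cdot\frac{\beta^{|\cP|}}{g(\cP)}.
\]
Lemma~\ref{lem:averaging} gives $D\le w(\cE(\cP))-\lambda_k(w)=w(F)$, which completes the induction.

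Apply the claim to the partition into singletons. We have $\beta^n\ge1/4$, and Lemma~\ref{lem:chain} gives $g\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Perform $4\Phi(m+2)$ independent runs and return the recorded sets of least weight. A given optimum is missed with probability at most $\exp(-m-2)$. There are at most $2^m$ optima, so all are found with probability greater than $3/4$. The running time is $\ell^{O(k\chi)}$.
\end{proof}

\subsection{The number of minimum cut-sets}\label{subsec:counting}

The exponent $\chi$ also has a combinatorial meaning that requires no complexity hypothesis.

\begin{corollary}\label{cor:counting}
For large $\ell$ and $1\le s\le\ell/2$, the largest number of minimum $2$-cut-sets in a hedgegraph of input length at most $\ell$ and span at most $s$ is $\ell^{\Theta(\chi)}$. The implied constants are absolute.
\end{corollary}
\begin{proof}
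A run records at most $n$ sets, so Lemma~\ref{lem:success} bounds the number of optima by $4n\Phi$.

If $\chi<101$, a cycle on $\lfloor\sqrt\ell\rfloor$ vertices gives the lower bound. Otherwise, use the parameters~\eqref{eq:parameters} and take one copy of every selector, with no clause hedges. By Lemma~\ref{lem:selectors}, the largest sets of hedges that do not connect $V$ are exactly those with one selector from each group. Their complements are the minimum $2$-cut-sets. By Lemma~\ref{lem:parameters}, the instance meets the length and span bounds, and the number of these sets is $B^{ad}=2^{abd}\ge\ell^{\chi/10^5}$.
\end{proof}

\section{Approximation schemes for unreliability}\label{sec:approximation}

The probability $U_k(G)$ can be exponentially small, so direct simulation does not give a relative estimate. We lower the survival probability of each hedge according to its current coefficient and correct for this change by a likelihood ratio. The averaging inequality concerns all hedges at the same partition. To use it, we expose the hedges in many small rounds, most of which leave the partition unchanged. This is a discrete form of the gradual exposure used in~\cite{EGL,CLP24}.

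\subsection{A bounded unbiased estimator}\label{subsec:estimator}

First contract and remove all hedges with $p_e=0$. This increases none of $n$, $m$, and the span. If fewer than $k$ vertices remain, then $U_k(G)=0$. If at least $k$ vertices and no hedges remain, then $U_k(G)=1$. We may therefore assume that $n\ge k$, $m\ge1$, and every $p_e$ is positive. Put
\[
w_e=\ln(1/p_e),\qquad\lambda=\lambda_k(w),\qquad U=U_k(G).
\]
These three quantities are used only in the analysis. The input conventions give $\prod_ep_e\ge2^{-\ell}$. All hedges of a minimum-weight $k$-cut-set fail with probability $\exp(-\lambda)$. Hence
\begin{equation}\label{eq:basic}
\lambda\le\sum_ew_e\le\ell,\qquad U\ge\exp(-\lambda).
\end{equation}

Set $T=\ell^2$. Let $r_e$ be the least positive multiple of $1/(2^\ell mT)$ with $r_e^T\ge p_e$. Binary search finds it in polynomial time, and $r_e\le1$. Since $p_e^{1/T}\ge2^{-\ell}$, we have $r_e\le p_e^{1/T}(1+1/(mT))$. Thus
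\begin{equation}\label{eq:rounding}
T\ln(1/r_e)\ge w_e-1/m.
\end{equation}
Replace $e$ by $T+1$ independent copies, with failure probabilities
\[
r_{e,t}=r_e\quad(1\le t\le T),\qquad r_{e,T+1}=p_e/r_e^T.
\]
Declare that $e$ survives if at least one of its copies does. This reproduces the original failure distribution.

Algorithm~\ref{alg:trial} processes the copies in rounds indexed by $t$. It uses the truncated coefficients
\[
\widehat\theta(\cP,e)=\begin{cases}
\max\{\theta(\cP,e),\ell^{-2}\}&\text{if }e\in\cE(\cP),\\
1&\text{otherwise.}
\end{cases}
\]
Its output is zero or a product of $m(T+1)$ rationals of polynomial bit length, so a trial takes polynomial time.

\begin{algorithm}[!htb]
\caption{One trial of the unreliability estimator}\label{alg:trial}
\small
\begin{algorithmic}[1]
\Require A hedgegraph with positive failure probabilities, and $2\le k\le n$
\Ensure A nonnegative rational number $Z$
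\State $\cP\gets$ the partition of $V$ into singletons; \ $Z\gets1$
\For{$t=1,\ldots,T+1$}
    \For{each $e\in\cE$ in a fixed order}
        \State $y\gets\widehat\theta(\cP,e)$; \ $r\gets r_{e,t}$
        \State Let copy $(e,t)$ survive with probability $y(1-r)$
        \If{it survives}
            \State $Z\gets Z/y$; \ $\cP\gets\cP\vee\pi_e$
            \State \textbf{if} $|\cP|<k$ \textbf{then return} $Z=0$
        \Else
            \State $Z\gets Z\cdot r/(1-y+yr)$
        \EndIf
    \EndFor
\EndFor
\State \Return $Z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:unbiased}
The output satisfies $\mathbb EZ=U$.
\end{lemma}
\begin{proof}
Let $\omega$ specify which copies survive, and suppose that the survivors form at least $k$ components. A trial following $\omega$ does not stop early. At each copy, the factor applied to $Z$ is the true probability of the specified outcome divided by its conditional probability in the trial. Since $0<y\le1$ and $r>0$, these two probabilities vanish together. Therefore
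\begin{equation}\label{eq:likelihood}
\Pr\nolimits_{\mathrm{trial}}(\omega)\,Z(\omega)=\Pr\nolimits_{\mathrm{true}}(\omega).
\end{equation}
Every other trial returns zero. Summing~\eqref{eq:likelihood} over these $\omega$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bounded}
Every trial satisfies $Z\le21\,\Phi\exp(-\lambda)\le21\,\Phi\,U$.
\end{lemma}
\begin{proof}
Consider a trial that does not stop early. A copy that avoids the current partition has $y=1$ and contributes the factor one, whatever its outcome. The surviving copies that cross the current partition form a chain. Each contributes $1/\widehat\theta(\cP,e)=\cost(\cP,e)$. By Lemma~\ref{lem:chain}, their product is at most $\Phi$.

For a failed copy, the weighted arithmetic--geometric mean inequality gives $1-y+yr\ge r^y$. Its factor is therefore at most
\begin{equation}\label{eq:failure-factor}
r^{1-y}\le1.
\end{equation}

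The partition changes fewer than $n$ times. We can thus choose $T-n$ of the first $T$ rounds in which it does not change. In such a round, with partition $\cP$, the copies of all hedges in $\cE(\cP)$ fail. By~\eqref{eq:rounding}, the bound $\widehat\theta\le\theta+\ell^{-2}$, Lemma~\ref{lem:averaging}, and~\eqref{eq:basic},
\begin{align*}
\sum_{e\in\cE(\cP)}T\ln(1/r_e)\bigl(1-\widehat\theta(\cP,e)\bigr)
&\ge\sum_{e\in\cE(\cP)}w_e\bigl(1-\widehat\theta(\cP,e)\bigr)-1\\
&\ge\lambda-\ell^{-2}\sum_ew_e-1\ \ge\ \lambda-2.
\end{align*}
By~\eqref{eq:failure-factor}, the product of the factors in this round is at most $\exp(-(\lambda-2)/T)$. Failed copies in all other rounds contribute factors of at most one. Since $n\lambda\le T$,
\[
Z\le\Phi\exp\Bigl(-\frac{(T-n)(\lambda-2)}T\Bigr)
\le\Phi\exp\Bigl(-\lambda+\frac{n\lambda}T+2\Bigr)
\le\Phi\exp(3-\lambda).
\]
The lemma follows from $\exp(3)<21$ and~\eqref{eq:basic}.
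\end{proof}

\subsection{Approximation and conditional sampling}\label{subsec:scheme}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Lemmas~\ref{lem:unbiased} and~\ref{lem:bounded} give
\[
\operatorname{Var}Z\le\mathbb EZ^2\le21\,\Phi\,U\,\mathbb EZ=21\,\Phi\,U^2.
\]
Return the average of $\lceil84\,\Phi/\varepsilon^2\rceil$ independent trials. By Chebyshev's inequality, it differs from $U$ by more than $\varepsilon U$ with probability at most $1/4$. The total time is $\ell^{O(k\chi)}\poly(1/\varepsilon)$.
\end{proof}

The trials can also generate a typical failure, however rare failures are.

\begin{corollary}[Conditional sampling]\label{cor:sampling}
If $U_k(G)>0$, one can sample the set of failed hedges, conditioned on its being a $k$-cut-set, within total variation distance $\varepsilon$ in time $\ell^{O(k\chi)}\poly(\log(2/\varepsilon))$.
\end{corollary}
\begin{proof}
The median of $O(\log(2/\varepsilon))$ estimates gives $\widehat U\in[U/2,2U]$ with probability at least $1-\varepsilon/3$. If $\widehat U=0$, return $\cE$. Otherwise run new trials, accepting each with probability $\min\{1,Z/(42\Phi\widehat U)\}$.

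When $\widehat U$ is in the stated range, Lemma~\ref{lem:bounded} shows that the acceptance probability is proportional to $Z$. By~\eqref{eq:likelihood}, an accepted outcome has the true conditional distribution. Return the hedges all of whose copies failed. Each trial is accepted with probability at least $1/(84\Phi)$, so stopping after $O(\Phi\log(2/\varepsilon))$ trials adds error at most $\varepsilon/3$. The remaining $\varepsilon/3$ covers the simulation of rational coins.
\end{proof}

\subsection{The polynomial-time threshold}\label{subsec:threshold}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For a fixed integer $K\ge1$, the bound $s=L^K$ is admissible and has $\sigma=K\log L+O(1)$. Thus $\chi\to K+1$, and Theorem~\ref{thm:upper} gives polynomial time. If $s=(\log\ell)^{\omega(1)}$, then $\chi\ge\sigma/\log(2L)\to\infty$, and Theorem~\ref{thm:lower} excludes polynomial time. This proves (i).

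For the upper bound in (ii), it suffices to show that $\chi L\le O_\gamma(s^\gamma)+O(L/\gamma)$. If $L\le s^{\gamma/2}$, then $\chi L\le(1+\sigma)s^{\gamma/2}=O_\gamma(s^\gamma)$. Otherwise $\sigma\le2+(2/\gamma)\log L$. Unless $L$ is bounded in terms of $\gamma$, this implies $\sigma\le\sqrt L$, and hence
\[
\chi\le1+\frac{2+(2/\gamma)\log L}{1+\frac12\log L}\le1+\frac4\gamma.
\]
If $L$ is bounded in terms of $\gamma$, then so is $\chi L$.

Finally, suppose that time $2^{s^{o(1)}}\ell^{C}$ were possible for a constant $C$. For $s=L^K$ with any fixed $K$, this is $O(\ell^{C+1})$. Choosing $K\ge\max\{\chi_0,(C+1)/c_0\}$ contradicts Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}

One exponent $\chi(\ell,s)$ describes the number of minimum cut-sets and, under randomized ETH, the time needed to compute hedge connectivity and to approximate unreliability. Both problems remain polynomial up to polylogarithmic span and no further. This contrasts with weak partition connectivity, whose exact computation is NP-hard at span two~\cite{WW}.

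We leave two problems open. The first concerns the joint dependence on $k$ and $s$: our upper bound has exponent $O(k\chi)$, whereas our lower bound does not grow with $k$. Is exponent $O(k+\chi)$ attainable? The second concerns the degree of the polynomial for constant span, which we have not optimized. Can unreliability be approximated in almost-linear time for every fixed span, as it can for graphs~\cite{CLP25}?

\end{document}
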